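\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\E}{{\mathbb E}}
\begin{document}

\title{On the complete evaluation of the Diakonov--Petrov evolution operator and its repair by a Wilson term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the discretized Diakonov--Petrov path integral for $Z_{\rm Reg}(R_2,R_1)$ over the whole group manifold. For real moments of inertia it diverges. For real as well as damped moments, every renormalized continuum limit lacks the Wess--Zumino term. We then prove that, with imaginary moments and one additional term of Wilson type, the integral gives the Wilson loop in any irreducible representation of any compact simply connected group. The error is exponentially small, uniformly in the lattice spacing and the gauge field.
\end{abstract}

\section*{Discretized path integral for $Z_{\rm Reg}(R_2,R_1)$}

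In Ref.~\cite{DP} Diakonov and Petrov based their formula for the $SU(2)$ Wilson loop of isospin $T=1/2,1,\ldots$ on the evolution operator of an axially symmetric top with a Wess--Zumino term. Divide the time $L=t_2-t_1$ into $M$ steps $\delta=L/M$, and put $a=I_\perp/\delta$, $b=I_\parallel/\delta$. The operator is defined through the integrals (Eq.~(14) of Ref.~\cite{DP}, Eq.~(4) of Ref.~\cite{FIT})
\begin{gather}
Z_M(U)={\cal N}^M\int\prod_{n=1}^{M-1}dR_n\,\exp\sum_{n=0}^{M-1}f[R_nR_{n+1}^\dagger],\qquad U=R_0R_M^\dagger,\label{Z}\\
f[V]=-\frac{ia}{2}\big[(\Tr V\tau_1)^2+(\Tr V\tau_2)^2\big]-\frac{ib}{2}(\Tr V\tau_3)^2-T\,\Tr V\tau_3.\label{f}
\end{gather}
The Haar measure has total mass one, and ${\cal N}=16\pi^2(a/2\pi i)\sqrt{b/2\pi i}$. The claim of Ref.~\cite{DP} is that, up to normalization,
\begin{equation}\label{claim}
Z_M(U)\to(2T+1)D^T_{-T,-T}(U)\quad\mbox{for}\quad \delta\ll I_\parallel\ll I_\perp\ll L .
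\end{equation}

Faber, Ivanov and Troitskaya \cite{FIT}, continuing Ref.~\cite{FITZ}, expanded around $V=1$ and found the levels $E_{Jm}(T)-E_0$, where
\begin{equation}\label{E}
E_{Jm}(T)=\frac{J(J+1)-m^2}{2I_\perp}+\frac{(m+T)^2}{2I_\parallel},\qquad
E_0=\frac18\Big(\frac2{I_\perp}+\frac1{I_\parallel}\Big)
\end{equation}
(Eq.~(32) of Ref.~\cite{FIT}). From the oscillating phases they concluded that the operator vanishes. The position of Diakonov and Petrov \cite{DP2} is that an overall phase belongs in the measure. Both arguments assume that the neighbourhood of $V=1$ determines the integral. We shall see that it does not.

Other definitions of the path integral have been studied. A lattice variant is proposed in Sect.~5 of Ref.~\cite{DP2}. Coherent states give an exact lattice formula \cite{KZ}, which has no large kinetic term to keep neighbouring $R_n$ close. In continuous time the Wiener regularization of Daubechies and Klauder \cite{DK}, which amounts to imaginary moments of inertia, was established for compact simply connected groups by Yamashita \cite{Y}, with the highest weight shifted by the Weyl vector. Real-time slicing on compact manifolds converges at fixed mass for suitable kernels cut off near the diagonal \cite{MF}. These results do not evaluate Eq.~(\ref{Z}), and they do not control a joint limit of vanishing step and inertia. We address both questions. Below, $c$ and $C$ are positive constants which may change from line to line.

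Write $V=v_0+i\vec v\cdot\vec\tau$ and $z=x+iy=v_0+iv_3$. Under the Haar measure $z$ is uniform in the unit disc, and
\begin{equation}\label{fz}
f=2ia(v_1^2+v_2^2)+2ibv_3^2-2iTv_3=2ia-2iax^2-2i(a-b)y^2-2iTy .
\end{equation}
The diagonal Wigner functions are the Zernike polynomials
\[
D^J_{mm}=\overline{D^J_{-m,-m}}=z^{2m}P^{(0,2m)}_{J-m}(2|z|^2-1),\qquad m\ge0 .
\]
Since $f$ is invariant under conjugation by $e^{i\theta\tau_3}$, only these functions occur in the expansion of $e^f$. Eq.~(\ref{Z}) is a convolution power, so
\begin{equation}\label{exp}
Z_M(U)=\sum_{J,m}(2J+1)({\cal N}\lambda_{Jm})^MD^J_{mm}(U),\qquad
\lambda_{Jm}=\int dV\,\overline{D^J_{mm}(V)}\,e^{f[V]} .
\end{equation}
For a closed loop in a gauge field one replaces $R_nR_{n+1}^\dagger$ by $R_nU_nR_{n+1}^\dagger$, with link variables $U_n$, and also integrates over $R_0=R_M$. Shifting the $R_n$ gives, with $U=U_0\cdots U_{M-1}$,
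\begin{equation}\label{W}
W_M(U)=\int dR\,Z_M(RUR^\dagger)=\sum_Jw_J\chi_J(U),\qquad w_J=\sum_m({\cal N}\lambda_{Jm})^M .
\end{equation}
This is supposed to become proportional to the Wilson loop $\chi_T(U)$.

The reflection $x\to-x$ leaves Eq.~(\ref{fz}) unchanged. Therefore
\begin{equation}\label{sym}
\lambda_{J,-m}=(-1)^{2J}\lambda_{Jm}
\end{equation}
for all complex $a$ and $b$. {\bf Hence $D^T_{TT}$ and $D^T_{-T,-T}$ always enter $Z_M$ with coefficients of equal modulus, and Eq.~(\ref{claim}) fails for every normalization and every order of limits.} We now determine what the integral gives instead.

\section*{Evolution operator for real moments of inertia}

Fix $T$, $L$ and $0<I_\parallel<I_\perp$, and let $\delta\to0$. We use the notation
\[
I_d=I_\perp-I_\parallel,\quad g=\frac1{4I_d}+\frac1{4I_\perp},\quad h=\frac1{4I_d}-\frac1{4I_\perp}>0,\quad K=J(J+1),\quad s=\delta K .
\]
The part of $f$ of order $1/\delta$ is a quadratic form on $S^3$. It is stationary at $V=\pm1$, at $V=\pm i\tau_3$, and on the whole circle $z=0$. To sum Eq.~(\ref{exp}) we need estimates uniform in $J$ and $m$. We treat bounded $s$ first.

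Let ${\cal P}$ be a non-degenerate real quadratic form in the derivatives on ${\mathbb R}^d$, so that $e^{i{\cal P}}u(0)$ is a normalized Fresnel integral of $u$. Integrating by parts $d+1$ times outside the unit ball gives
\begin{equation}\label{fres}
e^{i{\cal P}}u(0)=\sum_{|\alpha|\le d+1}\int k_\alpha\,\partial^\alpha u
\end{equation}
with fixed integrable functions $k_\alpha$. By scaling, $|e^{it{\cal P}}u(0)|\le C\sum t^{|\alpha|/2}\|\partial^\alpha u\|_\infty$. Suppose that $\|\partial^\alpha u\|_\infty\le C_\alpha(J+1)^{|\alpha|}$, as is true of $D^J_{mm}$ in any fixed chart. Taylor's formula in $t$ then gives, for bounded $s$,
\begin{equation}\label{sp}
e^{i\delta{\cal P}}u(0)=\sum_{j<k}\frac{(i\delta{\cal P})^ju(0)}{j!}+O\big((s+\delta)^k\big).
\end{equation}

Split $\lambda_{Jm}$ by a fixed smooth partition of unity. Away from the stationary set each integration by parts gains a factor $\delta(J+1)=O(\sqrt\delta)$, so this part is smaller than any power of $\delta$. The circle contributes $\sigma e^{i\delta{\cal P}}u(0)$, where
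\[
\sigma=\frac{e^{2ia}}{2i\sqrt{a(a-b)}},\qquad
{\cal P}=-\frac{\partial_x^2}{8I_\perp}-\frac{\partial_y^2}{8I_d},\qquad
u=\varphi(z)\,e^{-2iTy}\,\overline{D^J_{mm}},
\]
and $\varphi$ is a cutoff equal to one near $z=0$. Near $V=\pm1$ the phase is exactly quadratic in $(v_1,v_2,v_3)$, and near $V=\pm i\tau_3$ in $(v_0,v_1,v_2)$. There we use Eq.~(\ref{sp}) with $d=3$, $k=1$. Altogether
\begin{equation}\label{split}
\lambda_{Jm}/\sigma=e^{i\delta{\cal P}}u(0)+\epsilon_m+O\big(\sqrt\delta\,(s+\delta)\big),
\end{equation}
where $\epsilon_m=O(\sqrt\delta)$ uniformly in $m$, and
\begin{equation}\label{eps}
\epsilon_0=-\frac{e^{-2ia}}{\sqrt{2\pi b}}\Bigg[\sqrt{\frac{I_d}{I_\perp}}\,e^{i\pi/4}+\sqrt{\frac{I_\perp}{I_d}}\,e^{2ib-i\pi/4}\cos2T\Bigg].
\end{equation}
The point $V=1$ supplies half of the first term of $\epsilon_0$. On every link the circle is larger by a factor of order $\delta^{-1/2}$.

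For $m=0$ we have $D^J_{00}=(-1)^J[1-K|z|^2+\frac14K(K-2)|z|^4+\ldots]$, whence
\[
(-1)^J{\cal P}u(0)=gK+\frac{T^2}{2I_d},\qquad
(-1)^J{\cal P}^2u(0)=\Big(g^2+\frac{h^2}2\Big)K^2+O(K+1).
\]
Define
\begin{equation}\label{kappa}
\kappa_\pm={\cal N}\sigma\,(\pm1+\epsilon_0)\,e^{i\delta T^2/2I_d},\qquad \kappa=\max|\kappa_\pm| .
\end{equation}
Take the upper sign for even $J$ and the lower sign for odd $J$. Eq.~(\ref{sp}) with $k=3$ gives
\begin{equation}\label{low}
\frac{{\cal N}\lambda_{J0}}{\kappa_\pm}=1+igs-\Big(\frac{g^2}2+\frac{h^2}4\Big)s^2+O\big(s^3+\sqrt\delta\,s+\delta^{3/2}\big).
\end{equation}
The squared modulus is $1-h^2s^2/2$ with an error of the same form. Since $C\sqrt\delta\,s\le h^2s^2/4+C^2\delta/h^2$, there is an $s_0>0$ such that
\begin{equation}\label{stab1}
|{\cal N}\lambda_{J0}|\le\kappa\,(1+C\delta)\qquad(s\le s_0).
\end{equation}

Let us show that, for small $\delta$, all the other modes are smaller:
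\begin{equation}\label{stab2}
|\lambda_{Jm}/\sigma|\le1-c\qquad(m\ne0\ \mbox{ or }\ s>s_0).
\end{equation}
It suffices to prove $\limsup|\lambda_{Jm}/\sigma|<1$ along a subsequence of any sequence of such modes with $\delta\to0$. We may assume that $s\to s_*\in[0,\infty]$, and that either $m$ is constant or $|m|\to\infty$.

If $s_*=0$, then eventually $m\ne0$ and $u(0)=0$. Eqs.~(\ref{sp}) and (\ref{split}) give $\lambda_{Jm}/\sigma\to0$.

Let $0<s_*<\infty$. The functions $u(\sqrt\delta\,z)$ have uniformly bounded derivatives of each order, so we can pass to the limit in Eq.~(\ref{fres}). If $|m|\to\infty$ their limit is zero, because the angular derivative multiplies $D^J_{mm}$ by $2im$. If $m$ is constant, the Mehler--Heine formula gives the limit $\pm{\rm J}_{2|m|}(2\sqrt{s_*}|z|)e^{-2im\arg z}$, where ${\rm J}_\nu$ is the Bessel function. This is a superposition of plane waves of wave number $2\sqrt{s_*}$, and so
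\[
|\lambda_{Jm}/\sigma|\to\Big|\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-2im\phi+is_*(g-h\cos2\phi)}\Big|<1 .
\]
The inequality is strict because the phase is not constant.

Finally let $s_*=\infty$. We first consider the coefficients $\lambda^0_{Jm}$ for $T=0$. Expand the Gaussian (\ref{fz}) in plane waves, and use the integrals of Zernike and Weber \cite{BW,Wat}
\begin{gather*}
\int dV\,\overline{D^J_{mm}}\,e^{ik(x\cos\phi+y\sin\phi)}=2\,i^{2J}e^{-2im\phi}\,\frac{{\rm J}_{2J+1}(k)}k,\\
\int_0^\infty dk\,{\rm J}_{2\nu}(k)\,e^{-k^2/8\zeta}=\sqrt{2\pi\zeta}\,e^{-\zeta}\,{\rm I}_\nu(\zeta)\qquad({\rm Re}\,\zeta>0),
\end{gather*}
where ${\rm I}_\nu$ is the modified Bessel function. This is legitimate for a decaying Gaussian, and the result extends to ours by continuity:
\begin{equation}\label{bes}
|\lambda^0_{Jm}/\sigma|=\Big|\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-2im\phi-iw}\sqrt{2\pi w}\;{\rm J}_{\nu}(w)\Big| .
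\end{equation}
Here $\nu=J+1/2$, $w=I(\phi)/\delta$ and $1/I(\phi)=\cos^2\phi/I_\perp+\sin^2\phi/I_d$. We need three known estimates for $\nu>1/2$:
\begin{gather}
\sqrt{2\pi w}\,|{\rm J}_\nu(w)|\le2\,|1-K/w^2|^{-1/4},\label{b1}\\
|{\rm J}_\nu(t\nu)|\le\big(t\,e^{(1-t^2)/2}\big)^\nu\qquad(0<t\le1),\label{b2}\\
\sqrt{2\pi w}\,{\rm J}_\nu(w)=\frac{2\cos\Theta(w)}{(1-K/w^2)^{1/4}}+O(1/w),\qquad\Theta'=\sqrt{1-K/w^2}.\label{b3}
\end{gather}
The first two are proved in Ref.~\cite{Kr}. The third is the Liouville--Green approximation \cite{Ol}, uniform for $K/w^2\le1-c$ and large $w$.

Put $\eta=\delta\sqrt K$ and assume $\eta\to\eta_*\in[0,\infty]$. By Eq.~(\ref{b1}) the integrand of Eq.~(\ref{bes}) is at most $C|I(\phi)-\eta|^{-1/4}$. The critical points of $I(\phi)$ are non-degenerate, so this is bounded in $L^{3/2}$ uniformly in $\eta$. Sets of small measure in $\phi$ may therefore be discarded. On compact subsets of $\{I<\eta_*\}$ the integrand tends to zero by Eq.~(\ref{b2}). On compact subsets of $\{I>\eta_*\}$, Eq.~(\ref{b3}) produces the phases $\pm\Theta-w$, whose $\phi$-derivatives are
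\[
-s\,\frac{I'}{I\,(I+\sqrt{I^2-\eta^2})}\qquad\mbox{and}\qquad-\frac1\delta\,\frac{I'\,(I+\sqrt{I^2-\eta^2})}{I}.
\]
Each is a divergent parameter times a function which converges smoothly to an analytic limit. On each component of $\{I>\eta_*\}$ this limit is non-constant, since it vanishes at a maximum of $I$ but not identically. Outside a set of small measure the second derivatives of both phases thus tend to infinity in modulus. The term $-2m\phi$ does not affect them. Van der Corput's second-derivative test now gives $\max_m|\lambda^0_{Jm}/\sigma|\to0$.

To restore $T$, expand $e^{-2iTy}$ in powers of $y=(z-\bar z)/2i$. Both $z$ and $\bar z$ are matrix elements of $D^{1/2}$, and $D^{1/2}\otimes D^J=D^{J-1/2}\oplus D^{J+1/2}$. So, for any function $F$, the norm of the spin-$J$ Fourier matrix of $yF$ is at most the larger of those of $F$ at spins $J\pm1/2$. Consequently
\[
|\lambda_{Jm}|\le e^{2T}\sup_{J'\ge J/2,\;m'}|\lambda^0_{J'm'}|+\sum_{k>J}\frac{(2T)^k}{k!}=o(\delta),
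\]
because $J\sqrt\delta\to\infty$. As $|\sigma|$ is proportional to $\delta$, Eq.~(\ref{stab2}) is proved.

By Eqs.~(\ref{stab1}) and (\ref{stab2}) the numbers $({\cal N}\lambda_{Jm}/\kappa)^M$ are bounded uniformly in $J$, $m$ and large $M$. For each fixed mode their behaviour follows from Eq.~(\ref{low}) or Eq.~(\ref{stab2}). Dominated convergence gives
\begin{gather}
Z_M=\kappa_+^MZ_++\kappa_-^MZ_-+o(\kappa^M),\qquad
\kappa^M=\Big(\frac{8\pi I_\perp I_\parallel}{I_dL}\,M\Big)^{M/2}e^{O(\sqrt M)},\label{main1}\\
Z_\pm(U)=\sum_{J\ {\rm even/odd}}(2J+1)\,e^{igLJ(J+1)}D^J_{00}(U).\nonumber
\end{gather}
The remainder divided by $\kappa^M$ tends to zero as a distribution, and strongly as a convolution operator on $L^2(SU(2))$.

{\bf Hence, for real $0<I_\parallel<I_\perp$, the integral (\ref{Z}) diverges faster than exponentially in $M$. After any renormalization, every limit is a linear combination of $Z_+$ and $Z_-$. These describe a free rotator on $S^2$ with negative moment of inertia, and contain neither $T$ nor any half-integer representation.}

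For generic parameters no renormalization gives a non-zero limit along the full sequence. Indeed, $\ln|\kappa_+/\kappa_-|^M=2M\,{\rm Re}\,\epsilon_0+O(M^{-1/2})$. If $I_\perp$, $I_\parallel$ and $\pi L$ are rationally independent, the pairs $(2a,2b)$ are dense modulo $2\pi$. By Eq.~(\ref{eps}) the logarithm then tends to $+\infty$ along one subsequence and to $-\infty$ along another.

\section*{Evolution operator for complex moments of inertia}

The circle can be suppressed by damping. Fix $I_\perp$ and $I_\parallel$ with positive imaginary parts, however small. Let $\lambda^+_{Jm}(T)$ be the contribution of the hemisphere $v_0>0$ to ${\cal N}\lambda_{Jm}$. The substitution $V\to-V$ in the other hemisphere gives
\begin{equation}\label{doub}
{\cal N}\lambda_{Jm}=\lambda^+_{Jm}(T)+(-1)^{2J}\lambda^+_{Jm}(-T).
\end{equation}
Put $\vec v=\sqrt\delta\,\vec\xi/2$ and $(I_1,I_2,I_3)=(I_\perp,I_\perp,I_\parallel)$. Then
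\[
{\cal N}e^f\,dV=\frac{e^{-iT\sqrt\delta\,\xi_3}}{\sqrt{1-\delta\xi^2/4}}\,\prod_{j=1}^3\sqrt{\frac{I_j}{2\pi i}}\;e^{iI_j\xi_j^2/2}\,d\xi_j .
\]
The Gaussian decays, so a smooth cutoff to $v_0>1/2$ costs only $O(e^{-c/\delta})$, uniformly in $J$ and $m$. For $s\le1$ Taylor's formula gives
\begin{equation}\label{plus}
\lambda^+_{Jm}(T)=1-i\delta\,[E_{Jm}(T)-E_0]+O\big((s+\delta)^{3/2}\big).
\end{equation}
Since ${\rm Im}\,E_{Jm}\le C-cK$, it follows that $|\lambda^+_{Jm}|^M\le Ce^{-cK}$ for $s\le s_0$, with some $s_0>0$.

For $s\ge s_0$ we have $|\lambda^+_{Jm}|\le1-c$, again by a subsequence argument. If $s\to\infty$, moving the Casimir operator from $D^J_{mm}$ to the cut-off weight gives $\lambda^+_{Jm}=O(1/s)+o(1)$. Otherwise let $s\to s_*$ and $m/J\to\cos\theta$. Near the state $|J,m\rangle$ the generators $T_3/J$ and $T_\pm/J$ tend to $\cos\theta$ and to $\sin\theta$ times the unit shifts. The exponential series then shows that $D^J_{mm}$ tends to the average of $e^{i\sqrt{s_*}\,\vec\xi\cdot\vec n}$ over unit vectors $\vec n$ of polar angle $\theta$. Therefore
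\[
\lambda^+_{Jm}\to\exp\Big[-is_*\Big(\frac{\sin^2\theta}{2I_\perp}+\frac{\cos^2\theta}{2I_\parallel}\Big)\Big],
\]
which has modulus less than one.

Parseval's identity and $|e^f|\le1$ now give
\[
\sum_{s\ge s_0}(2J+1)|\lambda^+_{Jm}|^M\le(1-c)^{M-2}|{\cal N}|^2\to0 .
\]
By Eq.~(\ref{doub}) the same bounds hold for ${\cal N}\lambda_{Jm}/2$, so we may take the limit of Eq.~(\ref{exp}) term by term. If only $\lambda^+_{Jm}(T)$ were present, we would get precisely Eq.~(32) of Ref.~\cite{FIT}. That formula is thus the limit of the damped integral restricted to $\Tr(R_nR^\dagger_{n+1})>0$. In the full integral, Eq.~(\ref{doub}) is $O(\delta)$ for half-integer $J$, and for integer $J$ the terms linear in $T$ cancel. Uniformly in $U$, we obtain
\begin{equation}\label{main2}
2^{-M}Z_M(U)\to e^{iL(E_0-T^2/2I_\parallel)}\sum_{J=0,1,2,\ldots}\ \sum_m(2J+1)\,e^{-iLE_{Jm}(0)}D^J_{mm}(U).
\end{equation}
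{\bf Hence the damped integral describes the free top on $SO(3)$, and $T$ survives only in an overall constant. If that constant is removed and the moments of inertia then tend to zero along rays, the Wilson loop (\ref{W}) tends to 1 in every gauge field.}

Simultaneous limits can be examined as well. Let $a$ and $b$ have a common fixed argument $\vartheta\in[0,\pi)$, with $|b|\le|a|/2$ and $|b|\to\infty$.

For $\vartheta>0$ repeat the Gaussian expansion at $J=T$, with $v_{1,2}$ of order $|a|^{-1/2}$ and $v_3$ of order $|b|^{-1/2}$. For half-integer $T$ it gives $\lambda_{Tm}/\lambda_{00}\to0$. For integer $T$ it gives
\[
\frac{\lambda_{Tm}}{\lambda_{00}}=1-i\Big[\frac{T(T+1)-m^2}{2a}+\frac{m^2}{2b}\Big](1+o(1)),
\]
which has modulus less than one. For $m=0$ we have used that $D^T_{00}-1$ is a polynomial in $v_1^2+v_2^2$ without constant term.

For $\vartheta=0$ put $z=\sqrt t\,e^{i\phi}$, so that the large phase is $2a-2t(a-b\sin^2\phi)$. Only the part $H$ of $\overline{D^J_{mm}}e^{-2iTy}$ even in $z$ contributes, and it is smooth in $t$. Integrate twice by parts in $t$, and apply van der Corput's lemma to the term at $t=1$. This gives $\lambda_{Jm}=\sigma[H(0)+O(b^{-1/2})]$, where $H(0)=1$ for $J=0$ and $H(0)=0$ for half-integer $J$.

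So if $\vartheta>0$, or if $T$ is half-integer, then $|w_T|\le(2T+1)|w_0|$ for large $|b|$ and all $M$. In these cases no renormalized joint limit of $W_M$ equals $\chi_T$. We leave open the joint limits of the trace $W_M$ for $\vartheta=0$ and integer $T$. For the kernel itself, Eq.~(\ref{sym}) covers that case too.

\section*{Path integral with a Wilson term}

Eq.~(\ref{doub}) resembles the doubling of lattice fermions, the doubler at $V=-1$ carrying the opposite Wess--Zumino charge. Borrowing Wilson's remedy \cite{Wil}, we replace $f$ by
\begin{equation}\label{wil}
F[V]=f[V]+\frac{ib}2\,(2-\Tr V)^2 .
\end{equation}
On a smooth path the new term is $O(\delta^3)$ per link, so the classical action is unchanged. For real moments the evolution of the top is unitary and cannot converge strongly to a projector of finite rank. As in Refs.~\cite{DK,Y} we therefore take imaginary moments, $a=iA/2$ and $b=iB/2$ with $A>B>0$.

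The argument works for any compact, connected, simply connected Lie group $G$. Let $\varpi_i$ be its fundamental weights and $\rho=\sum\varpi_i$. Write weights as $\mu=\sum\mu_i\varpi_i$, and let $\beta$ run over the $n$ positive roots. The irreducible representation $D^\nu$ has a unit highest weight vector $e_\nu$ and dimension $d_\nu=\prod_\beta(\nu+\rho,\beta)/(\rho,\beta)$. Put $z_\nu(V)=\langle e_\nu,D^\nu(V)e_\nu\rangle$ and $z_i=z_{\varpi_i}$, so that $z_\nu=\prod z_i^{\nu_i}$. For a Wilson loop of highest weight $\Lambda$ define
\begin{equation}\label{F}
F=\sum_i\Big[\frac{\Lambda_i}2(z_i-\bar z_i)+B(z_i+\bar z_i-2)+(A-B)(|z_i|^2-1)\Big].
\end{equation}
For $SU(2)$, with $z_1=v_0-iv_3$ and $\Lambda_1=2T$, this is exactly Eq.~(\ref{wil}). In general, for $V=e^{i\omega}$, its linear part is the Diakonov--Petrov action $i\Lambda(\omega)$. Its quadratic part is a kinetic term, proportional to $B$ along the Cartan subalgebra and to $A$ across it. The normalized path integral is
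\begin{equation}\label{Zt}
\widetilde Z_M(U)=\ell^{-M}\int\prod_{k=1}^{M-1}dR_k\,\exp\sum_{k=0}^{M-1}F[R_kR_{k+1}^\dagger]
=\sum_\nu d_\nu\,\Tr\big[(\Phi_\nu/\ell)^MD^\nu(U)\big],
\end{equation}
where $\Phi_\nu=\int dV\,e^FD^\nu(V)^\dagger$ and $\ell=\int dV\,e^F\bar z_\Lambda$. We define $\widetilde W_M$ from it as in Eq.~(\ref{W}).

Fix $\varepsilon>0$. We assume that $A\ge(1+\varepsilon)B$ and that $B$ is large. From now on, constants depend only on $G$, $\Lambda$ and $\varepsilon$.

Let $X_i$, $Y_i$, $S_i$ be independent Poisson variables with means $x_i=B+\Lambda_i/2$, $y_i=B-\Lambda_i/2$ and $A-B$. Define random dominant weights by $P_i=X_i+S_i$ and $Q_i=Y_i+S_i$. Expanding the exponential of Eq.~(\ref{F}) gives
\begin{equation}\label{poi}
e^F=\E[z_P\bar z_Q],\qquad \Phi_\nu=\E\big[d_P^{-1}\,\iota^\dagger\,\Pi_P\,\iota\big].
\end{equation}
Here $\iota\psi=e_Q\otimes\psi$, and $\Pi_P=d_P\int dV\,\bar z_P\,D^Q\otimes D^\nu$ is the orthogonal projector on the highest weight vectors of weight $P$. The operator $\iota^\dagger\Pi_P\iota$ is non-negative and is supported on the weight space $\mu=P-Q$. For $P=Q$ it is a Berezin transform, whose spectral gap was studied in Ref.~\cite{IKPS}. We need a bound for all $P$, $Q$ and $\nu$.

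Normalize the root vectors so that $[E_\beta,E_\beta^\dagger]$ equals $(\mu,\beta)$ on the weight $\mu$. For $\psi$ of weight $\mu$ in $D^\nu$, the Casimir operator gives
\[
\sum_\beta\|E_\beta\psi\|^2=\Delta\|\psi\|^2,\qquad
\Delta=\tfrac12(|\nu|^2-|\mu|^2)+(\nu-\mu,\rho)\ge c\,|\nu-\mu| .
\]
The inequality holds because $|\mu|\le|\nu|$ and $\nu-\mu$ is a sum of positive roots. Let $\Psi$ lie in the range of $\Pi_P$, and put $\psi=\iota^\dagger\Psi$. Since $E_\beta\Psi=0$, we have
\[
\langle E_\beta^\dagger e_Q\otimes\psi',\Psi\rangle=-\langle\psi',E_\beta\psi\rangle\qquad\mbox{for all }\psi'.
\]
The vectors $e_Q$ and $E^\dagger_\beta e_Q$ are mutually orthogonal, and $\|E_\beta^\dagger e_Q\|^2=(Q,\beta)\le q$, where $q=(Q,2\rho)$. Bessel's inequality gives $q\|\Psi\|^2\ge(q+\Delta)\|\psi\|^2$. Thus
\begin{equation}\label{gap}
\|\iota^\dagger\Pi_P\iota\|\le\frac q{q+\Delta}\qquad(\mu\ne\nu).
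\end{equation}
For $\mu=\nu$ the operator fixes $e_\nu$, because $e_Q\otimes e_\nu$ is a highest weight vector.

Let $\E_\mu$ denote the expectation conditional on $P-Q=\mu$, and put
\[
p_i(k)={\rm Prob}(X_i-Y_i=k),\qquad r(\mu)=\E_\mu[1/d_P],\qquad \ell_\mu=r(\mu)\prod_ip_i(\mu_i).
\]
Then $\Phi_\nu e_\nu=\ell_\nu e_\nu$, and in particular $\ell=\ell_\Lambda>0$. The Poisson weights give
\begin{equation}\label{mom}
\E_\mu X_i=x_i\,\frac{p_i(\mu_i-1)}{p_i(\mu_i)},\qquad \E_\mu[X_iY_i]=x_iy_i\le B^2 .
\end{equation}
The second relation implies $\E_\mu\min(X_i,Y_i)\le B$, so $\E_\mu Q_i\le A+|\mu_i|$. Under the conditioning the $Q_i$ are independent. In each of them $q$ increases and $1/d_{Q+\mu}$ decreases. By Chebyshev's correlation inequality, weighting by $1/d_P$ cannot increase the mean of $q$. Apply Jensen's inequality to the concave function of $q$ in Eq.~(\ref{gap}). On the weight space $\mu$ we obtain
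\begin{equation}\label{jen}
0\le\Phi_\nu\le\ell_\mu\Big(1+\frac{c\,|\nu-\mu|}{A+|\mu|}\Big)^{-1}.
\end{equation}

It remains to compare the numbers $\ell_\mu$. We have
\[
p_i(k)=e^{-2B}(x_i/y_i)^{k/2}\,{\rm I}_k(2\sqrt{x_iy_i}).
\]
This sequence is log-concave, being a convolution of log-concave sequences. The expansion $\ln[{\rm I}_k(\zeta)/{\rm I}_0(\zeta)]=-k^2/2\zeta+O(\zeta^{-2})$ gives, for fixed $t$,
\begin{equation}\label{skel}
\ln\frac{p_i(\Lambda_i+t)}{p_i(\Lambda_i)}=-\frac{t^2}{4B}+O(B^{-2}).
\end{equation}

Let $X^{(k)}$ denote $X_i$ conditioned on $X_i-Y_i=k$. It takes the value $j$ with probability proportional to $(x_iy_i)^j/[j!\,(j-k)!]$. The laws of $X^{(k)}$, $X^{(k+1)}$ and $X^{(k)}+1$ have successive likelihood ratios proportional to $j-k$ and to $j$. Both are increasing. If we couple the variables by their quantiles, $X^{(k+1)}-X^{(k)}$ therefore takes only the values 0 and 1. So the step $\mu\to\mu+\varpi_i$ either leaves $P$ fixed or adds $\varpi_i$ to it.

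With $S_*=1+\min_jS_j$, the dimension formula gives
\[
\frac1{d_P}\le S_*^{-n},\qquad 0\le\frac1{d_P}-\frac1{d_{P+\varpi_i}}\le n\,S_*^{-n-1}.
\]
All moments of $A/S_*$ are bounded, since $\E(S_j+1)^{-k}\le k!/(A-B)^k$. Hence, for all $\mu$,
\begin{equation}\label{lip}
0\le r(\mu)-r(\mu+\varpi_i)\le CA^{-n-1}.
\end{equation}

Now fix $\mu$ and let $B\to\infty$, with $A\ge(1+\varepsilon)B$ arbitrary. By Eqs.~(\ref{mom}) and (\ref{skel}), $X_i$ has conditional mean $B+\mu_i/2-1/4+O(1/B)$ and variance $O(B)$. Thus $P/A\to\rho$ in probability, and the step above moves $P$ with probability tending to $1/2$. The moment bounds allow us to pass to the limit in the expectations:
\[
A^nr(\mu)\to1,\qquad A^{n+1}[r(\mu)-r(\mu+\varpi_i)]\to\frac{\gamma_i}2,\qquad
\gamma_i=\sum_\beta\frac{(\varpi_i,\beta)}{(\rho,\beta)}\ge1 .
\]
For a fixed weight $t$, uniformly in $A$, we conclude that
\begin{equation}\label{comp}
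\ln\frac{\ell_{\Lambda+t}}{\ell}=-\frac1{4B}\Big[\sum_i\Big(t_i^2+\frac{2\gamma_iB}A\,t_i\Big)+o(1)\Big].
\end{equation}

Put $\gamma=\max\gamma_i$ and suppose that $A\ge(2\gamma+\varepsilon)B$. As the $t_i$ are integers, the sum in Eq.~(\ref{comp}) is at least $c|t|$. For large $t$ we argue differently. Eq.~(\ref{lip}) gives $r(\Lambda+t)/r(\Lambda)\le e^{C|t|/B}$. Fix an integer $t_0$. For large $B$, log-concavity and Eq.~(\ref{skel}) show that $p_i(\Lambda_i+t_i)/p_i(\Lambda_i)$ never exceeds one, and is at most $e^{-t_0|t_i|/5B}$ if $|t_i|\ge t_0$. Choose $t_0$ so large that this outweighs $e^{C|t|/B}$ whenever $\max|t_i|\ge t_0$. Use Eq.~(\ref{comp}) for the finitely many other $t$. Then, for all $\mu$,
\begin{equation}\label{dec}
\ell_\mu\le\ell\,e^{-c|\mu-\Lambda|/B}\le\ell\,\big(1+c|\mu-\Lambda|/A\big)^{-1}.
\end{equation}

Combine Eqs.~(\ref{jen}) and (\ref{dec}), using $A+|\mu|\le2(A+|\mu-\Lambda|)$. The eigenvalues of $\Phi_\nu/\ell$ on the weight space $\mu$ are at most
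\[
\big[1+c(|\mu-\Lambda|+|\nu-\mu|)/A\big]^{-1}.
\]
Unless $\nu=\mu=\Lambda$, this is at most $[1+c(1+|\nu|)/A]^{-1}$. The exceptional eigenvalue equals one and contributes $d_\Lambda z_\Lambda(U)$ to Eq.~(\ref{Zt}). Since $(1+t/A)^A\ge1+t$, the other terms add up to at most
\[
\sum_\nu d_\nu^2\,[1+c(1+|\nu|)]^{-M/A}.
\]
As $d_\nu$ is a polynomial in $\nu$, this is at most $Ce^{-cM/A}$ for large $M/A$.

{\bf Hence, for every $G$, $\Lambda$ and $\varepsilon>0$ there are $c,C>0$ such that, whenever $B\ge C$, $A\ge(2\gamma+\varepsilon)B$ and $M\ge CA$,}
\begin{equation}\label{main3}
\sup_U\big|\widetilde Z_M(U)-d_\Lambda z_\Lambda(U)\big|\le Ce^{-cM/A},\qquad
\sup_U\big|\widetilde W_M(U)-\chi_\Lambda(U)\big|\le Ce^{-cM/A}.
\end{equation}
The exponent $M/A=L/2|I_\perp|$ does not contain $\delta$. The bound holds for arbitrary link variables, so it survives averaging over any ensemble of gauge fields.

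The constant $2\gamma$ cannot be lowered in general. Let $\Lambda_i\ge1$ and fix $A/B$ in $(1,2\gamma_i)$. By positivity, the coefficient of $\chi_{\Lambda-\varpi_i}$ in $\widetilde W_M$ is at least $(\ell_{\Lambda-\varpi_i}/\ell)^M$. By Eq.~(\ref{comp}) this diverges as $B$ and $M/A$ tend to infinity. For $SU(2)$ we have $\gamma=1$, so the threshold is $I_\parallel/I_\perp=1/2$ for every $T$.

Thus the discretization (\ref{Z}) fails, as was maintained in Ref.~\cite{FIT}. The cause lies in the stationary points away from $V=1$, and the change of normalization proposed in Ref.~\cite{DP2} cannot remove their effect. With imaginary moments of inertia and the Wilson term (\ref{wil}), the Diakonov--Petrov formula (\ref{claim}) holds along every joint limit in which $|I_\parallel|/\delta\to\infty$, $I_\perp\to0$ and $\limsup I_\parallel/I_\perp<1/2$.

\begin{thebibliography}{99}
\bibitem{DP} D. Diakonov and V. Petrov, Phys. Lett. B224 (1989) 131.
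\bibitem{FIT} M. Faber, A. N. Ivanov and N. I. Troitskaya, hep-th/0012147.
\bibitem{FITZ} M. Faber, A. N. Ivanov, N. I. Troitskaya and M. Zach, Phys. Rev. D62 (2000) 025019, hep-th/9907048.
\bibitem{DP2} D. Diakonov and V. Petrov, hep-lat/0008004.
\bibitem{KZ} K.-I. Kondo and Y. Taira, hep-th/9911242; M. A. Zubkov, hep-lat/0212001.
\bibitem{DK} I. Daubechies and J. R. Klauder, J. Math. Phys. 26 (1985) 2239.
\bibitem{Y} H. Yamashita, arXiv:1811.08844.
\bibitem{MF} Y. Miyanishi, arXiv:1310.1631; S. Fukushima, arXiv:2009.13281.
\bibitem{BW} M. Born and E. Wolf, {\it Principles of Optics}, Sect.~9.2.
\bibitem{Wat} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, Sect.~13.3.
\bibitem{Kr} I. Krasikov, arXiv:1107.2007, Sect.~3.
\bibitem{Ol} F. W. J. Olver, {\it Asymptotics and Special Functions}, Chap.~6.
\bibitem{Wil} K. G. Wilson, in {\it New Phenomena in Subnuclear Physics}, ed. A. Zichichi (Plenum, 1977).
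\bibitem{IKPS} L. Ioos, V. Kaminker, L. Polterovich and D. Shmoish, arXiv:1811.03155.
\end{thebibliography}

\end{document}
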